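\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=2.2cm]{geometry}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathsf{t}}
\newcommand{\sn}{\mathsf{n}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of the stress in limiting strain models]{On the sharp threshold for interior stress singularities in limiting strain models and nonlinear elliptic systems with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
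We study the system $-\diver T=f$, $\cE u=(1+|T|^a)^{-1/a}T$ in $d$ dimensions, where $\cE u$ is the linearized strain or the full gradient of a vector field $u$. We show that $a=2/(d-1)$ is the exact threshold for interior regularity. If $a\le 2/(d-1)$ and $f$ is bounded, then the stress $T$ of every weak solution is continuous in plane elasticity, continuous off a closed set of zero length in three-dimensional elasticity, and locally bounded in every dimension for the full gradient. If $a>2/(d-1)$, then in each of these cases the stress can blow up along an interior curve, although the domain is a ball and the data are smooth and satisfy the safety strain condition. For all $a$ and $d$, the stress of the Dirichlet problem belongs to $L^{1+\delta}$ up to the boundary, with $\delta>0$ independent of $a$.
\end{abstract}

\maketitle

\section{Setting of the problem}

\subsection{Introduction}
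In a limiting strain model of elasticity the strain stays bounded however large the stress is; see the survey \cite{BMRS}. The price is that the energy controls the stress only in $L^1$. Beck, Bul\'i\v{c}ek, M\'alek and S\"uli \cite{BBMS} proved that, for constitutive laws with Uhlenbeck structure, the equilibrium equation nevertheless has an integrable solution. These models are meant to describe regions of very large stress, so the next question is where the stress can become infinite. Does this happen only at the boundary, or also inside a homogeneous body under smooth loads? We show that, for the prototypical law, the answer depends on the rate at which the strain saturates, and we determine the critical rate. The results are stated in Section~\ref{S2}. In the present section we formulate the problems and review what is known about them.

\subsection{Formulation of the problems}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain and let $a>0$. We look for $u\colon\Omega\to\R^N$ and $T\colon\Omega\to\mathbb T$ such that
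\begin{equation}\label{sys}
-\diver T=f,\qquad \cE u=D(T)\coloneqq\frac{T}{\lambda(T)},\qquad \lambda(T)\coloneqq(1+|T|^a)^{1/a}.
\end{equation}
In the \emph{gradient case}, $\cE u=\nabla u$ and $\mathbb T=\R^{N\times d}$. In the \emph{elastic case}, $N=d$, $\cE u=\eps(u)\coloneqq\frac12(\nabla u+(\nabla u)^T)$ and $\mathbb T=\R^{d\times d}_{sym}$.

The map $D$ is a $C^1$ diffeomorphism of $\mathbb T$ onto its open unit ball, and $|D(T)|^a=1-\lambda(T)^{-a}$. Its derivative $D'(T)$ is symmetric, with eigenvalue $\lambda^{-1-a}$ in the direction of $T$ and eigenvalue $\lambda^{-1}$ on the orthogonal complement. The ellipticity ratio is therefore $1+|T|^a$.

\subsection{Notation}
A dot denotes the Euclidean scalar product of vectors or tensors, the divergence acts on rows, and repeated indices are summed. We write $E\coloneqq\cE u$ and $\varrho\coloneqq\dist(\cdot,\partial\Omega)$. The mean value of $v$ over $B$ is $(v)_B=\fint_Bv$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. Constants $C,c>0$ may change from line to line, but they never depend on the approximation parameters $k$ and $n$. The symbol $\asymp$ stands for a two-sided bound with such constants.

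\subsection{Assumptions on the data}
For the Dirichlet problem we assume that
\begin{gather}
f\in L^2(\Omega)^N,\tag{D1}\label{D1}\\
u_0\in W^{1,2}(\Omega)^N,\qquad \|\cE u_0\|_\infty\le1-\gamma\quad\text{for some }\gamma\in(0,1].\tag{D2}\label{D2}
\end{gather}
Condition \eqref{D2} is the \emph{safety strain condition} of \cite{BBMS} for the law \eqref{sys}. Our interior results need no boundary condition.

\subsection{On the concept of a solution and earlier results}

\begin{Definition}
A pair $(u,T)\in W^{1,2}_{loc}(\Omega)^N\times L^1_{loc}(\Omega;\mathbb T)$ is a \emph{local weak solution} if $-\diver T=f$ in distributions and $\cE u=D(T)$ almost everywhere. It is a \emph{weak solution of the Dirichlet problem} if also $T\in L^1(\Omega;\mathbb T)$ and $u-u_0\in W^{1,2}_0(\Omega)^N$.
\end{Definition}

In the elastic case, weak solutions were obtained for $a<2/d$ in the periodic setting \cite{BMS}, for $a<1/d$ with Dirichlet data \cite{BMRS}, and then for all $a>0$ in \cite{BBMS}. The solutions of the mixed boundary value problem constructed in \cite{BBMS} are local weak solutions. That paper also gives $T\in L^{d(1-a)/(d-2)}_{loc}$ if $d\ge3$ and $a<2/d$, and $T\in L^p_{loc}$ for all $p<\infty$ if $d=2$ and $a\le1$. For larger $a$ it gives $T\in L^1$. Smoothness is known for models with constant shear modulus \cite{BB}, a class that does not contain \eqref{sys}. For symmetric gradient systems with power growth we refer to \cite{CFI,BD}.

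In the gradient case with $N=1$ and $a=2$, \eqref{sys} is the Born--Infeld equation. Bartnik and Simon \cite{BS} showed that $T$ is then locally bounded for bounded $f$ and safe data, in every dimension; see \cite{DFM} for unbounded $f$. If $d=2$ and $f=0$, rotating the rows of $T$ turns the gradient case into a first order variational problem with linear growth. For bounded minimizers of such problems, gradient bounds in the range corresponding to $a<2$ can be found in \cite{Bil,BeS}, and counterexamples in the range $a>2$ were recently given by De Filippis \cite{DF} and Gmeineder \cite{Gm}. This reduction is not available for $d\ge3$ or in the elastic case.

The construction closest to ours is that of \cite{DF}. It produces a scalar planar solution of an equation of Born--Infeld type whose flux blows up on a segment. That solution has slope one along the whole segment, so its boundary values are not safe.

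The paper is organized as follows. Section~\ref{S2} contains the statements. Sections~\ref{S3} and~\ref{S4} treat the Dirichlet problem, and Section~\ref{S4} also provides the weighted estimate used throughout. Interior regularity is proved in Section~\ref{S5}, and the singular solutions are constructed in Section~\ref{S6}. Four auxiliary lemmas are collected in Appendix~\ref{App}.

\section{Statement of the main results}\label{S2}

\begin{Theorem}\label{T1}
Let $0<a\le\frac2{d-1}$, let $f\in L^\infty_{loc}(\Omega)^N$, and let $(u,T)$ be a local weak solution of \eqref{sys}.
\begin{itemize}
\item[(i)] In the gradient case, for all $d\ge2$ and $N\ge1$, we have $T\in W^{1,2}_{loc}\cap L^\infty_{loc}(\Omega;\mathbb T)$.
\item[(ii)] In the elastic case with $d\in\{2,3\}$ we have $T\in W^{1,2}_{loc}(\Omega;\mathbb T)$. Moreover, there is a relatively closed set $\Sigma\subset\Omega$ with $\mathcal H^{d-2}(\Sigma)=0$ such that $T\in W^{1,p}_{loc}(\Omega\setminus\Sigma;\mathbb T)$ for all $p<\infty$. In particular, for $d=2$ the stress is locally H\"older continuous in all of $\Omega$.
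\end{itemize}
\end{Theorem}

The range of $a$ cannot be enlarged in either part, even for the Dirichlet problem with smooth and safe data.

\begin{Theorem}\label{T2}
Let $a>\frac2{d-1}$. Consider the gradient case with $d,N\ge2$, or the elastic case with $d\in\{2,3\}$. There exist a ball $\Omega$, a smooth arc $\Gamma$ through its center, and data $f,u_0\in C^\infty(\overline\Omega)^N$ satisfying \eqref{D2}, such that the unique weak solution of the Dirichlet problem satisfies
\[
|T(x)|\asymp\dist(x,\Gamma)^{-2/a}\qquad\text{in }\Omega .
\]
\end{Theorem}

For example, the law with $a=2$ gives continuous stresses in the plane, but it allows singular curves in space. The same exponent shows that the theorem of Bartnik and Simon does not extend to the systems \eqref{sys} when $d\ge3$. We do not know whether $\Sigma$ is empty in Theorem~\ref{T1}(ii) for $d=3$; in particular, isolated singular points are not excluded.

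Some regularity survives for every $a$, and it holds up to the boundary.

\begin{Theorem}\label{T3}
Let $a>0$ and $d\ge2$, and assume \eqref{D1} and \eqref{D2}. In both cases the Dirichlet problem has a unique weak solution, and
\begin{equation}\label{glob}
\int_\Omega\lambda(T)^{1+\delta}+\varrho^2|\nabla\cE u|^2\,dx\le C,\qquad \delta=c(\Omega)\gamma>0 .
\end{equation}
The constant $C$ depends on $\Omega$, $\gamma$, $\|f\|_2$ and $a$, and it can be chosen independently of $a\ge1$.
\end{Theorem}

Existence and uniqueness are known from \cite{BBMS}; the new part is \eqref{glob}. Letting $a\to\infty$ we obtain a result on locking materials. Multipliers for constraints of this kind are usually constructed only in $(L^\infty)^*$, see \cite{RS}.

\begin{Corollary}\label{C1}
Under \eqref{D1} and \eqref{D2} there are $u\in u_0+W^{1,2}_0(\Omega)^N$ and $\lambda\in L^{1+\delta}(\Omega)$ with
\[
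-\diver(\lambda\,\cE u)=f,\qquad|\cE u|\le1\le\lambda,\qquad(\lambda-1)(1-|\cE u|)=0 .
\]
\end{Corollary}

\begin{Remark}
The solutions of \cite{BBMS} come with a singular measure $T^s$, which is divergence-free in $\Omega$ and is carried by $\{\mathcal M|T|=\infty\}$. In the situation of Theorem~\ref{T1} it vanishes in $\Omega$, whatever the boundary conditions are. Indeed, inside $\Omega$ it is carried by a relatively closed set $\Sigma$ with $\mathcal H^1(\Sigma)=0$. For $\eta\in C_0^\infty(\Omega)$, the projection of $\Sigma\cap\operatorname{supp}\eta$ to the $x_j$-axis is a compact null set. Take smooth $\psi_n\to0$ uniformly with $\psi_n'=1$ on this set. Testing with $\eta\,\psi_n(x_j)$ gives $\langle T^s_{ij},\eta\rangle=0$.
\end{Remark}

We close this section with a word on the methods. For the full gradient, one may weight the higher differentiability estimate by any positive power of $\lambda$; this is the classical use of the Uhlenbeck structure. Our starting point is that the symmetric gradient still admits the powers $\lambda^\sigma$ with $\sigma<\sigma_*$, where
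\begin{equation}\label{sigma}
\sigma_*\coloneqq\infty\ \text{ in the gradient case},\qquad
\sigma_*\coloneqq\frac{2}{\sqrt{(d+1)(3d-2)/2}-d}\ \text{ in the elastic case}.
\end{equation}
We shall use that $\sigma_*=2+\sqrt6>4$ for $d=2$ and $\sigma_*=\frac25(3+\sqrt{14})>\frac83$ for $d=3$.

Several other devices are borrowed. Testing with the solution times a function of $\lambda$ is familiar from \cite{Bil,DEP}. Cut-off functions adapted to good spheres, which replace $d$ by $d-1$, are due to Bella and Sch\"affner \cite{BSch}. The planar continuity argument is a logarithmic hole filling in the spirit of \cite{FS}. In Theorem~\ref{T2} the strain touches its bound quadratically along a curve, as in \cite{DF}. Here the curve, or its image under $u$, is bent, and this is what makes the data safe.

\section{Uniqueness}\label{S3}
Let $(u_1,T_1)$ and $(u_2,T_2)$ solve the same Dirichlet problem and put $z=u_1-u_2$. Since $|\cE z|\le2$, Lemma~\ref{Hardy} gives $|z|\le C\varrho$. Let $\chi_n=\min\{1,(n\varrho-1)_+\}$. Then the fields $\cE(\chi_nz)$ are uniformly bounded and converge to $\cE z$ almost everywhere. We test $\diver(T_1-T_2)=0$ with mollifications of $\chi_nz$. Dominated convergence yields
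\[
\int_\Omega(T_1-T_2)\cdot(D(T_1)-D(T_2))\,dx=0 .
\]
As $D$ is strictly monotone, $T_1=T_2$. Hence $\cE z=0$ and $z=0$.

\section{Existence and global higher integrability}\label{S4}
For $k>2$ let $D_k(T)\coloneqq T/\min\{\lambda(T),k\}$. This map and its inverse are Lipschitz and strongly monotone. By monotone operator theory and Korn's inequality, the \emph{truncated problem}
\begin{equation}\label{trunc}
-\diver T=f,\qquad\cE u=D_k(T)
\end{equation}
has a unique solution $(u,T)\in W^{1,2}\times L^2$ for any $f\in L^2$ and any Dirichlet datum in $W^{1,2}$. Difference quotients give $u\in W^{2,2}_{loc}$ and $T\in W^{1,2}_{loc}$. For such a solution we write
\[
\lambda\coloneqq\min\{\lambda(T),k\},\qquad Q\coloneqq\partial_jT\cdot\partial_jE,\qquad\Theta\coloneqq\lambda(1+|E|^2).
\]
Thus $T=\lambda E$ and $|E|^a\ge1-\lambda^{-a}$, with equality where $\lambda<k$. Together with the eigenvalues of $D'$, this gives
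\begin{equation}\label{basic}
Q\ge\lambda|\nabla E|^2,\qquad Q\ge\lambda^{-1-a}|\nabla T|^2,\qquad\Theta\le5\lambda|E|^2+C,\qquad\lambda=k\ \text{ on }\{|E|\ge1\}.
\end{equation}
Also $|\nabla\lambda|\le C|\nabla T|$ on $\{\lambda>2\}$.

\subsection{Weighted higher differentiability}
A \emph{$\sigma$-weight} is a continuous, piecewise $C^1$ function $h\colon[1,\infty)\to(0,\infty)$ that is constant on $[1,2]$ and satisfies $0\le th'(t)\le\sigma h(t)$. We abbreviate $h(\lambda)$ to $h$.

\begin{Lemma}\label{Cacc}
Let $(u,T)$ solve \eqref{trunc} and let $h$ be a $\sigma$-weight with $0\le\sigma<\sigma_*$. Then
\begin{equation}\label{divh}
|\diver(hT)|\le(1+\sigma)h|f|+\sigma h\lambda|\diver E| .
\end{equation}
For every compactly supported Lipschitz function $\eta$ and every constant $T_1\in\mathbb T$,
\begin{equation}\label{cacc}
\int\eta^2hQ\,dx\le C\int\frac{|hT-T_1|^2}{h\lambda}|\nabla\eta|^2\,dx+C(1+\sigma)^2\int\eta^2\frac h\lambda|f|^2\,dx,
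\end{equation}
where $C=C(d)(1-\sigma/\sigma_*)^{-2}$.
\end{Lemma}

\begin{proof}
The weight is a Lipschitz function of $|T|$ that is constant for small and for large $|T|$. Hence $hT\in W^{1,2}_{loc}$. On $\{\lambda>2\}$ the equation reads $E\nabla\lambda=-f-\lambda\diver E$. Therefore
\[
\diver(hT)=-(h+\lambda h')f-\lambda^2h'\diver E,
\]
which gives \eqref{divh}. For compactly supported $\mathbb T$-valued $F\in W^{1,2}$, integration by parts shows that
\begin{equation}\label{ibp}
\int\partial_jE\cdot\partial_jF\,dx=\int\Delta u\cdot\diver F\,dx .
\end{equation}
We take $F=\eta^2(hT-T_1)$. Since $h$ and $|E|$ are nondecreasing functions of $|T|$,
\[
\partial_jE\cdot\partial_j(hT)=hQ+\tfrac12\lambda\nabla h\cdot\nabla|E|^2\ge hQ .
\]
By Lemma~\ref{alg} and \eqref{basic},
\[
\Delta u\cdot\diver(hT)\le C(d)(1+\sigma)h|f||\nabla E|+\frac{\sigma}{\sigma_*}hQ .
\]
Consequently,
\[
\Big(1-\frac\sigma{\sigma_*}\Big)\int\eta^2hQ\,dx\le C(d)\int|\eta||\nabla E|\Big(|hT-T_1||\nabla\eta|+(1+\sigma)|\eta|h|f|\Big)dx .
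\]
Young's inequality and $\lambda|\nabla E|^2\le Q$ give \eqref{cacc}.
\end{proof}

\subsection{Global a priori estimate}
Let $(u,T)$ solve \eqref{trunc} in $\Omega$ with $z\coloneqq u-u_0\in W^{1,2}_0(\Omega)^N$. For $0<\delta\le\min\{1,\sigma_*/2\}$ put
\[
h=\max\{\lambda/2,1\}^\delta\le\lambda,\qquad X=\int_\Omega h\Theta\,dx<\infty .
\]
In this subsection $C$ depends only on $\Omega$. We use \eqref{cacc} with $T_1=0$ and $\eta=(\varrho-t)_+$, let $t\to0$, and then use \eqref{divh}. This gives
\begin{equation}\label{g1}
\int_\Omega\varrho^2hQ\,dx\le C(X+\|f\|_2^2),\qquad
\int_\Omega\frac{\varrho^2|\diver(hT)|^2}{h\lambda}\,dx\le C(\delta^2X+\|f\|_2^2).
\end{equation}
Next, $|\cE z|\le2+(|E|-1)_+$, and the last term is nonzero only where $h\lambda$ takes its largest value $h(k)k$. Lemma~\ref{Hardy} and the maximal theorem therefore yield
\begin{equation}\label{g2}
\int_\Omega h\lambda\frac{|z|^2}{\varrho^2}\,dx\le C\int_\Omega h\lambda\,dx+Ch(k)k\int_\Omega(|E|-1)_+^2\,dx\le CX .
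\end{equation}
Both $hT$ and $\varrho\diver(hT)$ lie in $L^2(\Omega)$, so Hardy's inequality allows us to integrate by parts against $z$. By \eqref{g1} and \eqref{g2},
\[
\int_\Omega hT\cdot\cE z\,dx=-\int_\Omega\diver(hT)\cdot z\,dx\le C\delta X+C\|f\|_2X^{1/2}.
\]
Where $|E|\ge1-\gamma/2$, condition \eqref{D2} gives $T\cdot\cE z\ge\frac\gamma2\lambda|E|^2\ge\frac\gamma{10}\Theta$. Elsewhere $\lambda\le\lambda_0\coloneqq(1-(1-\gamma/2)^a)^{-1/a}$. Note that $\lambda_0\le2/\gamma$ if $a\ge1$. We obtain
\[
\tfrac\gamma{10}X\le C\delta X+C\|f\|_2X^{1/2}+C\lambda_0^2 .
\]
With $\delta=c(\Omega)\gamma$ the first term on the right can be absorbed. Recalling \eqref{g1}, we arrive at
\begin{equation}\label{g3}
\int_\Omega\lambda^{1+\delta}(1+|E|^2)+\varrho^2|\nabla E|^2\,dx\le C\gamma^{-2}(\|f\|_2^2+\lambda_0^2).
\end{equation}

\subsection{Limits $k\to\infty$ and $a\to\infty$}
We restore the index $k$. By \eqref{g3}, along a subsequence $u_k\rightharpoonup u$ in $W^{1,2}(\Omega)^N$ and $E_k\to E$ almost everywhere. Where $|E|\ge1$ we have $\lambda_k\to\infty$, so Fatou's lemma shows that $|E|<1$ almost everywhere. Hence $T_k\to T\coloneqq D^{-1}(E)$ almost everywhere. The convergence also holds in $L^1$, because $T_k$ is bounded in $L^{1+\delta}$. Thus $(u,T)$ is a weak solution, and \eqref{glob} follows from \eqref{g3}. Together with Section~\ref{S3} this proves Theorem~\ref{T3}.

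For Corollary~\ref{C1} we use \eqref{glob} to choose $a\to\infty$ so that $u_a\rightharpoonup u$ in $W^{1,2}$, $E_a\to E$ almost everywhere, and $\lambda_a\rightharpoonup\lambda$ in $L^{1+\delta}$. Since $|E_a|<1\le\lambda_a$, we have $\lambda_aE_a\rightharpoonup\lambda E$ and $|E|\le1\le\lambda$. On $\{|E|<1\}$ we have $\lambda_a=(1-|E_a|^a)^{-1/a}\to1$, so $\lambda=1$ there. \qed

\section{Interior regularity}\label{S5}
In this section we prove Theorem~\ref{T1}. We write $m=d-1$, so that $a\le2/m$. The system is invariant under the rescaling
\begin{equation}\label{scale}
(u,T,f)\mapsto\big(R^{-1}u(x_0+R\,\cdot),\ T(x_0+R\,\cdot),\ Rf(x_0+R\,\cdot)\big).
\end{equation}
We may therefore assume that $(u,T)$ is a local weak solution in $B_2$ with $|f|\le1$, and it suffices to prove the assertions in $B_{1/4}$.

\subsection{Approximation of a given solution}
The boundary values of $u$ on a ball need not be safe. We shrink them slightly, and this prevents concentration.

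\begin{Lemma}\label{approx}
There are solutions $(u_n,T_n)$ of \eqref{trunc} in $B_1$, with parameters $k_n\to\infty$ and forces $|f_n|\le1$, such that $f_n\to f$ and $T_n\to T$ almost everywhere and $(\Theta_n)$ is equi-integrable in $B_1$.
\end{Lemma}

\begin{proof}
Let $\tilde T_n$ and $f_n$ be mollifications of $T$ and $f$ with a common radius tending to zero, such that $\|\tilde T_n-T\|_{L^1(B_1)}\le n^{-2}$. Choose $k_n>n$ so large that $\lambda(S)\ge k_n$ implies $|S|\ge n\|\tilde T_n\|_{L^\infty(B_1)}$. Solve \eqref{trunc} with $u_n=(1-\frac1n)u$ on $\partial B_1$. The field $T_n-\tilde T_n\in L^2$ is divergence-free, and testing with $nu_n-(n-1)u$ gives
\[
(n-1)\int_{B_1}(T_n-\tilde T_n)\cdot(E_n-E)\,dx+\int_{B_1}(T_n-\tilde T_n)\cdot E_n\,dx=0 .
\]
The difference $E_n-D(T_n)$ is a nonnegative multiple of $T_n$, and it vanishes unless $|T_n|\ge n|\tilde T_n|$. With $\mu_n\coloneqq(T_n-T)\cdot(D(T_n)-D(T))\ge0$ it follows that
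\[
(T_n-\tilde T_n)\cdot(E_n-E)\ge\mu_n-2|\tilde T_n-T|,\qquad
(T_n-\tilde T_n)\cdot E_n\ge(1-\tfrac1n)T_n\cdot E_n-\tilde T_n\cdot D(T_n).
\]
Hence
\begin{equation}\label{ap}
(n-1)\int_{B_1}\mu_n\,dx+(1-\tfrac1n)\int_{B_1}T_n\cdot E_n\,dx\le\int_{B_1}\tilde T_n\cdot D(T_n)\,dx+\frac2n .
\end{equation}
The right-hand side is bounded, so $\mu_n\to0$ almost everywhere along a subsequence. Strict monotonicity gives $T_n\to T$ almost everywhere. The right-hand side of \eqref{ap} then tends to $\int_{B_1}T\cdot E\,dx$, while $0\le T_n\cdot E_n\to T\cdot E$ almost everywhere. By the lemmas of Fatou and Scheff\'e, $T_n\cdot E_n=\lambda_n|E_n|^2$ converges in $L^1(B_1)$. The claim follows from \eqref{basic}.
\end{proof}

\subsection{Uniform interior higher integrability}

\begin{Lemma}\label{higher}
For every $\sigma_0\in(0,\sigma_*)$ we have $\displaystyle\sup_n\int_{B_{1/2}}\lambda_n^{\sigma_0}(Q_n+\Theta_n)\,dx<\infty$.
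\end{Lemma}

\begin{proof}
We omit the index $n$. Fix $\sigma_0<\sigma_1<\sigma<\sigma_*$ and $\theta\in(0,1/m]$ with $(1+\theta)\sigma_0<\sigma_1$. For $L\ge2$ we use the $\sigma$-weight
\[
h_L=\min\big\{L^{-1}\max\{\lambda,2\},1\big\}^\sigma .
\]
The constants $C$ in this proof do not depend on $L$.

\emph{Step 1.} Let $0\le\eta\le1$ be Lipschitz with compact support in $B_1$. We claim that
\begin{equation}\label{h1}
\int\eta^2h_L(Q+\Theta)\,dx\le C\int h_L\Theta|\nabla\eta|^2\,dx+CL^{-\sigma}.
\end{equation}
Multiply $\diver(h_LT)$ by the vector field $\eta^2E(x)x$, integrate by parts, and use \eqref{divh}. This gives
\[
\int\eta^2h_L\lambda|E|^2\,dx\le C\int h_L\big(\eta^2\lambda|E||\nabla E|+\eta|\nabla\eta|\lambda|E|^2+\eta^2|E|\big)dx .
\]
By Young's inequality, \eqref{cacc} with $T_1=0$, and \eqref{basic}, the left-hand side of \eqref{h1} is at most $C\int h_L\Theta|\nabla\eta|^2+C_1\int\eta^2h_L$. We have $C_1h_L\le\frac12h_L\Theta$ where $\lambda\ge2C_1$, and $h_L\le CL^{-\sigma}$ elsewhere. This proves \eqref{h1}.

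\emph{Step 2.} Put $y_L(r)=\int_{\partial B_r}h_L(Q+\Theta)$. We claim that, for almost every $r\in(\frac12,1)$,
\begin{equation}\label{h2}
\int_{\partial B_r\cap\{\lambda>2L\}}\Theta\le Cy_L(r)^{1+2/m}.
\end{equation}
In this step all integrals and measures are taken on $\partial B_r$, and $y=y_L(r)$. H\"older's inequality and the embedding $W^{1,1}\subset L^{m/(m-1)}$, applied to $v^2$, give
\begin{equation}\label{FK}
\int v^2\le C|\{v\ne0\}|^{2/m}\int(|\nabla v|^2+v^2)\qquad\text{for }v\in W^{1,2}(\partial B_r).
\end{equation}
For $t\ge L$ take $v=\min\{(\lambda/t-1)_+,1\}$. Then $|\{v\ne0\}|\le y/t$, and $|\nabla v|^2\le Ct^{a-1}Q\,1_{\{t<\lambda<2t\}}$ by \eqref{basic}. Hence
\[
t\,|\{\lambda>2t\}|\le Cy^{2/m}\Big(t^{a-2/m}\int_{\{t<\lambda<2t\}}Q+t\,|\{\lambda>t\}|\Big).
\]
Since $a\le2/m$, summation over $t=2^jL$, $j\ge0$, yields $\int_{\{\lambda>2L\}}\lambda\le Cy^{1+2/m}$.

If $k\le2L$, the left-hand side of \eqref{h2} is zero. Otherwise $v=(|E|-1)_+$ vanishes outside $\{\lambda=k\}$, and $h_L=1$ on this set. So \eqref{FK} gives $k\int v^2\le Cy^{1+2/m}$. As $\Theta\le3\lambda+2kv^2$, we obtain \eqref{h2}.

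\emph{Step 3.} With $\Lambda_0,L\ge2$ to be chosen, set
\[
\Lambda_{i+1}=\Lambda_i^{1+\theta},\qquad L_i=L\Lambda_i,\qquad R_i=\tfrac12+2^{-i-2},\qquad Y_i=\int_{B_{R_i}}h_{L_i}(Q+\Theta)\,dx .
\]
The set $I$ of radii $r\in(R_{i+1},R_i)$ with $y_{L_i}(r)\le2^{i+4}Y_i$ has measure at least $2^{-i-4}$. We apply \eqref{h1} at the level $L_{i+1}$ with $\eta(x)=|I\cap(|x|,1)|/|I|$. Its gradient vanishes almost everywhere outside $\{|x|\in I\}$. On $\{\lambda\le2L_i\}$ we have $h_{L_{i+1}}\le2^\sigma\Lambda_i^{-\theta\sigma}h_{L_i}$, and on the complement we use \eqref{h2}. The result is
\[
Y_{i+1}\le C^{i+1}\big(\Lambda_i^{-\theta\sigma}Y_i+Y_i^{1+2/m}+\Lambda_{i+1}^{-\sigma}\big).
\]
If $Y_i\le\Lambda_i^{-\sigma_1}$, it follows that
\[
Y_{i+1}\le C^{i+1}\big(2\Lambda_i^{-\theta(\sigma-\sigma_1)}+\Lambda_i^{-\sigma_1/m}\big)\Lambda_{i+1}^{-\sigma_1}.
\]
The numbers $\Lambda_i$ grow doubly exponentially. We can thus fix $\Lambda_0$ so that the factor in front of $\Lambda_{i+1}^{-\sigma_1}$ is at most $1$ for all $i$.

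By \eqref{h1}, $Y_0\le C\int_{B_1}h_L\Theta\,dx+CL^{-\sigma}$. By equi-integrability this tends to zero as $L\to\infty$, uniformly in $n$. We fix $L$ with $Y_0\le\Lambda_0^{-\sigma_1}$. Then $Y_i\le\Lambda_i^{-\sigma_1}$ for all $i$, and
\[
\int_{B_{1/2}}\lambda^{\sigma_0}(Q+\Theta)\,dx\le L_0^{\sigma}Y_0+\sum_{i\ge0}L_{i+1}^{\sigma_0}Y_i\le L_0^\sigma+L^{\sigma_0}\sum_{i\ge0}\Lambda_i^{(1+\theta)\sigma_0-\sigma_1}<\infty .\qedhere
\]
\end{proof}

\subsection{Limit $n\to\infty$}
In all cases of Theorem~\ref{T1} we have $1+a<\sigma_*$. By Lemma~\ref{higher} and \eqref{basic}, $T_n\rightharpoonup T$ in $W^{1,2}(B_{1/2})$. From now on $\lambda=\lambda(T)$ and $Q=\partial_jT\cdot\partial_jE$ refer to the limit. They satisfy the first two inequalities of \eqref{basic}.

By Egorov's theorem and weak lower semicontinuity, $\int\eta^2h(\lambda)Q\le\liminf\int\eta^2h(\lambda_n)Q_n$ for continuous $h\ge0$ and bounded $\eta$ vanishing outside $B_{1/2}$. Lemmas~\ref{approx} and~\ref{higher} also show that $\lambda_n^\sigma\Theta_n$ is equi-integrable in $B_{1/2}$ for each $\sigma<\sigma_*$. So the right-hand side of \eqref{cacc} converges by Vitali's theorem. We conclude that
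\begin{equation}\label{lim}
\lambda^\sigma(Q+\lambda)\in L^1(B_{1/2})\ \text{ for all }\sigma<\sigma_*,\qquad\text{and \eqref{cacc} holds for $(u,T)$ in $B_{1/2}$.}
\end{equation}

\subsection{Boundedness in the gradient case}
Let $\bar\lambda=\max\{\lambda,2\}$ and $q\ge1+a$. The function $v=\bar\lambda^{(q-a)/2}$ satisfies $|\nabla v|^2\le Cq^2\bar\lambda^{q-1}Q$. Since $\sigma_*=\infty$, inequality \eqref{cacc} with $h=\bar\lambda^{q-1}$ and $T_1=0$ gives
\[
\int|\nabla(\eta v)|^2\,dx\le Cq^4\int\bar\lambda^q(\eta^2+|\nabla\eta|^2)\,dx .
\]
We use Moser's iteration. Put $\chi=d/(d-1)$ and $q_i=da+\chi^i$, so that $q_{i+1}=\chi(q_i-a)$. Let $J_i$ be the integral of $\bar\lambda^{q_i}$ over the ball of radius $\frac14+2^{-i-3}$. Sobolev's inequality gives $J_{i+1}\le(C^{i+1}J_i)^\chi$, and $J_0<\infty$ by \eqref{lim}. Hence $J_i^{1/q_i}$ is bounded and $\lambda\in L^\infty(B_{1/4})$. This proves Theorem~\ref{T1}(i).

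\subsection{Continuity in plane elasticity}
For part (ii) it suffices to prove that $T$ is continuous off a relatively closed $\mathcal H^{d-2}$-null set. Indeed, on an open set where $T$ is continuous, $v=\partial_ju$ solves $-\diver(D'(T)^{-1}\eps(v))=\partial_jf$. This system has continuous coefficients and satisfies the Legendre--Hadamard condition. Linear $L^p$ theory \cite[Chapter~7]{GM} gives $\nabla v\in L^p_{loc}$, and so $\nabla T\in L^p_{loc}$, for all $p<\infty$.

Let $d=2$ and $a\le2$, and fix $\sigma\in(4,\sigma_*)$. By \eqref{lim}, $v=\bar\lambda^{(1+\sigma-a)/2}\in W^{1,2}(B_{1/2})$. Moreover $\lambda^{1+a}\le v^{2\theta}$ with $\theta=\frac{1+a}{1+\sigma-a}<1$. For $x\in B_{1/4}$ and $j\ge2$ let $r_j=2^{-j}$, $B^j=B_{r_j}(x)$ and $A^j=B^j\setminus B^{j+1}$. The inequalities of Trudinger and Jensen give $\fint_{B^j}v^2\le Cj$. Hence $\fint_{B^j}\lambda^{1+a}\le Cj^\theta$, where $C$ depends on the solution but not on $x$.

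Put $I_j=\int_{B^j}Q\,dx+r_j^2$. We use \eqref{cacc} with $h=1$ and $T_1=(T)_{A^j}$, then the Sobolev--Poincar\'e inequality, and then $|\nabla T|\le(\lambda^{1+a}Q)^{1/2}$:
\[
I_{j+1}\le Cr_j^{-2}\Big(\int_{A^j}|\nabla T|\,dx\Big)^2+Cr_j^2\le Cj^\theta(I_j-I_{j+1}).
\]
Thus $I_j\le C\exp(-cj^{1-\theta})$. The oscillations $\fint_{B^j}|T-(T)_{B^j}|\le C(j^\theta I_j)^{1/2}$ are therefore summable, uniformly in $x$. So the continuous functions $x\mapsto(T)_{B_{r_j}(x)}$ converge uniformly, and $T$ is continuous in $B_{1/4}$.

\subsection{The singular set in three-dimensional elasticity}
Let $d=3$ and $a\le1$. Linearization gives regularity at points where the energy is small and the means of $T$ stay bounded. The bound $T\in W^{1,2}$ alone would allow these means to diverge along a curve. We exclude this by a decay estimate in which the dependence on the size of the stress is explicit. Set
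\[
G=\lambda^{8/3}Q,\qquad W=W(T)=(1+|T|)^{1/3}T .
\]
By \eqref{lim} and \eqref{basic}, $G\in L^1(B_{1/2})$ and $|\nabla W|^2+\lambda^{11/3}|\nabla E|^2\le CG$. For $B_R(x)\subset B_{1/2}$ define
\[
\Phi(x,R)=\frac1R\int_{B_R(x)}G,\qquad M(x,R)=\lambda(T_0),\quad\text{where }W(T_0)=(W)_{B_R(x)} .
\]
For balls centered at $x$, the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{SP}
\Big(\fint_{B_r}|W-(W)_{B_r}|^6\Big)^{1/6}+|(W)_{B_\rho}-(W)_{B_r}|\le C\Phi(x,r)^{1/2}\qquad(r/2\le\rho\le r).
\end{equation}

\begin{Lemma}\label{decay}
Let $M=M(x,R)$, $0<\tau\le1/(8M)$ and $\ell=|\log\tau|$. If $\Psi\coloneqq\sup_{\tau R\le r\le R}\Phi(x,r)\le1$, then
\[
\Phi(x,\tau R)\le C\big(\tau^2M^{7/2}\Phi(x,R)+\ell^8M^{-1/6}\Psi^{1+a}+\tau^{-3}M^4R^2\big),
\]
where $C$ depends only on $a$.
\end{Lemma}

\begin{proof}
By \eqref{scale}, which preserves $\Phi$, we may work in $B_1$ with $|f|\le R\le1$. Put $K=M^a\le M$ and $A=MD'(T_0)$. The map $A$ has the eigenvalue $K^{-1}$ in the direction of $T_0$ and is the identity on the orthogonal complement. Define
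\[
S=\frac{T-T_0}M,\qquad Z=\frac{W-W(T_0)}{M^{4/3}},\qquad P=E-D(T_0)-AS,\qquad\phi=M^{-8/3}\Psi .
\]
Since $W'(T)\ge(1+|T|)^{1/3}$, we have $|S|\le C|Z|$. We may therefore fix $c_0=c_0(a)\in(0,1)$ so that on $U\coloneqq\{|Z|\le c_0\}$
\[
|S|\le1,\qquad M/2\le\lambda\le2M,\qquad\text{and}\qquad|T-T_0|\le|T_0|/2\ \text{ if }|T_0|\ge1 .
\]
As $(Z)_{B_1}=0$, summing \eqref{SP} over dyadic radii gives
\begin{equation}\label{Z6}
\fint_{B_r}|Z|^6\le C\ell^6\phi^3\qquad(\tau\le r\le1).
\end{equation}

\emph{Step 1: the linearization error.} We claim that
\begin{equation}\label{err}
\Pi\coloneqq\sup_{\tau\le r\le1}\fint_{B_r}KA^{-1}P\cdot P\le C\ell^6M^{-16/3}\Psi^{1+a}.
\end{equation}
Outside $U$ the integrand is at most $K^2(2+|S|)^2\le CM^2|Z|^6$, and \eqref{Z6} gives the required bound. If $|T_0|\le1$, then $M\le C$, and $|P|\le C|Z|^{1+a}$ on $U$ because $D\in C^{1,a}_{loc}$. So \eqref{Z6} suffices again.

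It remains to consider the set $U$ when $t_0\coloneqq|T_0|\ge1$. Write $T=t\omega$ and $T_0=t_0\omega_0$ with $|\omega|=|\omega_0|=1$. Let $\vartheta(t)=t(1+t^a)^{-1/a}$, and let $\perp$ denote the component orthogonal to $\omega_0$. Direct computation gives
\begin{align*}
P^\perp&=(1-\lambda/M)\,\vartheta(t)\,\omega^\perp,\\
P\cdot\omega_0&=\vartheta(t)-\vartheta(t_0)-\vartheta'(t_0)(t-t_0)-(1-\omega\cdot\omega_0)\big(\vartheta(t)-\vartheta'(t_0)t\big).
\end{align*}
On $U$ we have $t\asymp M$, $|1-\lambda/M|\le C|S|$, $1-\omega\cdot\omega_0\le|\omega^\perp|^2$ and $|\omega^\perp|\le C|Z^\perp|$. Also $|\vartheta''|\le CK^{-1}M^{-2}$ between $t_0$ and $t$. Hence
\begin{equation}\label{err2}
KA^{-1}P\cdot P=K|P^\perp|^2+K^2(P\cdot\omega_0)^2\le C\big(|Z|^4+M^2|Z^\perp|^4\big)\qquad\text{on }U .
\end{equation}
The component $Z^\perp$ is smaller than $Z$, because the direction of the stress is better controlled than its size. On $U$ we have $W^\perp=|W|\omega^\perp$ and $|\nabla\omega|\le C|\nabla E|\le CM^{-11/6}G^{1/2}$. Therefore
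\[
|\nabla W^\perp|\le CG^{1/2}\big(M^{-1/2}+|Z|^{1/2}\big).
\]
This holds outside $U$ as well, since $|Z|>c_0$ there. We use the embedding $W^{1,12/7}\subset L^4$, H\"older's inequality with $\frac7{12}=\frac12+\frac1{12}$, estimate \eqref{Z6}, and $\phi^{1/4}\le M^{-2/3}$. For $\tau\le r\le1$ we get
\[
\Big(\fint_{B_r}|Z^\perp-(Z^\perp)_{B_r}|^4\Big)^{1/4}\le C\phi^{1/2}\big(M^{-1/2}+\ell^{1/2}\phi^{1/4}\big)\le C\ell^{1/2}M^{-1/2}\phi^{1/2}.
\]
Summing over dyadic radii gives $M^2\fint_{B_r}|Z^\perp|^4\le C\ell^6\phi^2$. With \eqref{Z6} and \eqref{err2} this proves \eqref{err}.

\emph{Step 2: the linear problem.} The field $v=u-D(T_0)x$ satisfies $\eps(v)=AS+P$, and $-\diver S=f/M$. Let $r_j=2^{-j}$ and choose $J$ with $4\tau\le r_J<8\tau$. Split $P=P_1+\dots+P_{J+1}$, where $P_j$ is the restriction to $B_{r_{j-1}}\setminus B_{r_j}$ for $j\le J$ and $P_{J+1}$ is the restriction to $B_{r_J}$.

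Let $S_j$ be the stress given by Lemma~\ref{lin}(i) for the data $(P_j,0)$, and let $S_0$ be the one for $(0,f/M)$. Then $\int_{B_1}|S_j|^2\le C\Pi r_j^3$ for $j\ge1$, and $\int_{B_1}|S_0|^2\le CR^2$. For $1\le j\le J$ we apply Lemma~\ref{lin}(ii) to $S_j$ in $B_{r_j}$. For $j=J+1$ we use the $L^2$ bound directly. In both cases
\[
\fint_{B_{2\tau}}|S_j|^2\le CK^{3/2}\Pi .
\]
The remainder $H=S-\sum_{j=0}^{J+1}S_j$ solves the homogeneous problem in $B_1$, and $\int_{B_1}|H|^2\le C(M^{-8/3}\Phi(1)+\Pi+R^2)$. By Lemma~\ref{lin}(ii), $|H-H(0)|^2\le C\tau^2K^{5/2}\int_{B_1}|H|^2$ in $B_{2\tau}$. Since $J\le C\ell$ and $\tau M\le1$, we obtain
\begin{equation}\label{exc}
\fint_{B_{2\tau}}|S-H(0)|^2\le C\big(\tau^2M^{-1/6}\Phi(1)+\ell^2M^{3/2}\Pi+\tau^{-3}R^2\big).
\end{equation}

\emph{Step 3: return to the energy.} Let $\bar S$ be the point of the closed unit ball of $\mathbb T$ nearest to $H(0)$. We use \eqref{cacc} with $h=\max\{\lambda/(2M),1\}^{8/3}$, with $T_1=T_0+M\bar S$, and with a cut-off between $B_\tau$ and $B_{2\tau}$. On $U$ we have $h=1$ and $|T-T_1|^2/\lambda\le2M|S-H(0)|^2$. Outside $U$ we use $\lambda\le CM(1+|S|)$ to get
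\[
\frac{|hT-T_1|^2}{h\lambda}+\frac h\lambda\le3h\lambda+CM^2\le CM^2|Z|^6 .
\]
As $G\le CM^{8/3}hQ$, it follows that
\[
\Phi(\tau)\le CM^{8/3}\fint_{B_{2\tau}}\big(M|S-H(0)|^2+M^2|Z|^6+R^2\big).
\]
We insert \eqref{Z6}, \eqref{err} and \eqref{exc}. Since $\frac{11}3+\frac32-\frac{16}3=-\frac16$, the lemma follows.
\end{proof}

Because $G$ is integrable, $\Phi(x,r)\to0$ as $r\to0$ for $\mathcal H^1$-almost every $x\in B_{1/2}$, see \cite[Section~2.4]{EG}. We fix such a point and show that $T$ is continuous near it. This will complete the proof of Theorem~\ref{T1}.

\emph{The means at $x$ are bounded.} By \eqref{SP}, $M(x,R)\le C_x|\log R|$ for small $R$. Put $\Phi_*(R)=\sup_{r\le R}\Phi(x,r)$ and $\tau(R)=\tau_0M(x,R)^{-2}$, with a small constant $\tau_0=\tau_0(a)$. For this choice $\ell^8M^{-1/6}$ is bounded independently of $M$. Since $\Phi_*(R)\to0$, Lemma~\ref{decay} gives
\[
\Phi(x,\tau(R)R)\le\tfrac12\Phi_*(R)+\tau(R)R\qquad\text{for all small }R .
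\]
The map $R\mapsto\tau(R)R$ is continuous and tends to zero. So every small $r$ equals $\tau(R)R$ for such an $R$, and then $R\le C_xr|\log r|^2\le r^{9/10}$. Hence
\[
\Phi_*(r)\le\tfrac12\Phi_*(r^{9/10})+r\qquad\text{for all small }r .
\]
As $\frac12(\frac{10}9)^4<1$, iteration shows that $|\log r|^4\Phi_*(r)$ is bounded. Thus $\sum_j\Phi(x,2^{-j})^{1/2}<\infty$. By \eqref{SP} there is $b<\infty$ with $|(W)_{B_r(x)}|\le b$ for all small $r$.

\emph{Continuity near $x$.} On balls with $|(W)_{B_R(y)}|\le b+2$ we have $M(y,R)\le M_0(b)$. Also $\Psi\le\tau^{-1}\Phi(y,R)$ in Lemma~\ref{decay}. We can therefore fix first $\tau$ and then $\epsilon_0>0$, depending on $a$ and $b$, so that on such balls $\Phi(y,R)+R\le\epsilon_0$ implies
\[
\Phi(y,\tau R)+\tau R\le\tfrac12\big(\Phi(y,R)+R\big),\qquad|(W)_{B_{\tau R}(y)}-(W)_{B_R(y)}|\le C_\tau\Phi(y,R)^{1/2}.
\]
We decrease $\epsilon_0$ so that $C_\tau\sum_{j\ge0}(2^{-j}\epsilon_0)^{1/2}\le1$. For some small $R$ and all $y$ near $x$ we have $|(W)_{B_R(y)}|<b+1$ and $\Phi(y,R)+R<\epsilon_0$. By induction, $\Phi(y,\tau^jR)\le2^{-j}\epsilon_0$ for all $j$. Morrey's Dirichlet growth theorem shows that $W$, and hence $T$, is continuous near $x$. \qed

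\section{Singular solutions}\label{S6}
In this section we prove Theorem~\ref{T2}. Let $m=d-1$, so that now $2/a<m$. For a smooth field $u$ put $w=1-|E|^a$. Where $0<w<1$, the stress is $T=w^{-1/a}E$, and
\begin{equation}\label{Nop}
\diver T=w^{-1-1/a}\mathcal N,\qquad\mathcal N\coloneqq w\diver E-\tfrac1aE\nabla w .
\end{equation}
We shall find a smooth $u$ near a curve $\Gamma$ such that $w\asymp\dist(\cdot,\Gamma)^2$ and $\mathcal N$ vanishes to infinite order on $\Gamma$.

\subsection{The ansatz}
We use coordinates $(s,y)\in\R\times\R^m$ in which $\Gamma=\{y=0\}$. Let $\sn(s)=(\cos s,\sin s,0,\dots,0)\in\R^N$ and $\st=\sn'$. The unknowns are functions $\varphi$ and $V$ of order $|y|^2$.

In the gradient case $(s,y)$ are Cartesian coordinates, $\varphi$ and $V$ are scalar and radial in $y$, and $u=(1+V)\sn+\varphi\st$. Then $\partial_su=(1+\partial_s\varphi+V)\st+(\partial_sV-\varphi)\sn$ and $\nabla_yu=\st\otimes\nabla_y\varphi+\sn\otimes\nabla_yV$, so that
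\[
\diver E=\big(\Delta_y\varphi+\partial_s^2\varphi+2\partial_sV-\varphi\big)\st+\big(\Delta_yV-1+\partial_s^2V-2\partial_s\varphi-V\big)\sn .
\]

In the elastic case we use polar or cylindrical coordinates, with angle $s$, radius $r=1+y_1$ and, if $d=3$, height $y_2$. So $\Gamma$ lies on the unit circle. The angular component of $u$ is $r(s+\varphi)$, and its other components form $V\in\R^m$. With the index $0$ for the angular direction and $1\le i,l\le m$, the usual formulae read
\begin{gather*}
E_{00}=1+\partial_s\varphi+\frac{V_1}r,\qquad E_{0i}=\frac12\Big(r\partial_i\varphi+\frac{\partial_sV_i}r\Big),\qquad E_{il}=\frac12(\partial_iV_l+\partial_lV_i),\\
(\diver E)_0=\partial_iE_{0i}+\frac{\partial_sE_{00}+2E_{01}}r,\qquad(\diver E)_i=\partial_lE_{il}+\frac{\partial_sE_{0i}+E_{i1}-\delta_{i1}E_{00}}r .
\end{gather*}

To treat both cases together, let $(\kappa,e)=(1,1)$ in the gradient case and $(\kappa,e)=(\frac12,e_1)$ in the elastic case.

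\subsection{A formal solution}
In this subsection $\nabla$, $\Delta$, $\diver$ and $\cE$ act on $y$ only. We regard $w$ as a further unknown and solve
\begin{equation}\label{formal}
\mathcal N=0,\qquad|E|^2=(1-w)^{2/a}
\end{equation}
in formal series $\varphi=\sum_{j\ge2}\varphi_j$, $V=\sum_{j\ge2}V_j$, $w=\sum_{j\ge2}w_j$. The terms with index $j$ are homogeneous polynomials of degree $j$ in $y$, with coefficients smooth in $s$. In the gradient case they are multiples of $|y|^j$ and vanish for odd $j$; the equations respect this symmetry. Define
\[
\cL V\coloneqq w_2\diver\cE V-\tfrac1a(\cE V)\nabla w_2 .
\]
If $w_2$ is positive definite, then $\cL$ is invertible on the polynomials under consideration, in each degree $j\ge2$. In the elastic case this is Lemma~\ref{poly} with $\beta=1/a$. In the gradient case $w_2=c|y|^2$ with $c>0$, and $\cL|y|^j=cj(j+m-2-2/a)|y|^j$, which is nonzero because $2/a<m$.

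In degrees $0$ and $1$, \eqref{formal} holds trivially. In degree $2$ it reads
\begin{align*}
\cL V_2&=w_2e,\\
\partial_sw_2&=\kappa(aw_2\Delta\varphi_2-\nabla\varphi_2\cdot\nabla w_2),\\
\partial_s\varphi_2&=-\tfrac1aw_2-e\cdot V_2-\tfrac\kappa2|\nabla\varphi_2|^2-\tfrac12|\cE V_2|^2 .
\end{align*}
The first equation expresses $V_2$ as a smooth function of the coefficients of $w_2$. The other two then form a system of ordinary differential equations. We solve it with $w_2=|y|^2$ and $\varphi_2=0$ at $s=0$, on an open interval $I\ni0$ on which $w_2$ stays positive definite.

In degree $j\ge3$, \eqref{formal} reads
\begin{align*}
\cL V_j&=w_j(e-\diver\cE V_2)+\tfrac1a(\cE V_2)\nabla w_j+\dots,\\
\partial_sw_j&=\kappa(aw_2\Delta\varphi_j+aw_j\Delta\varphi_2-\nabla\varphi_2\cdot\nabla w_j-\nabla\varphi_j\cdot\nabla w_2)+\dots,\\
\partial_s\varphi_j&=-\tfrac1aw_j-e\cdot V_j-\kappa\nabla\varphi_2\cdot\nabla\varphi_j-\cE V_2\cdot\cE V_j+\dots .
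\end{align*}
The dots involve only terms with index less than $j$ and their derivatives. After eliminating $V_j$ we have a linear system of ordinary differential equations for the coefficients of $(w_j,\varphi_j)$. It has a smooth solution on the whole of $I$. By induction, \eqref{formal} is solved to all orders on the same interval.

\subsection{The weak solution}
By Borel's lemma there are smooth functions $\varphi$ and $V$, defined near $(s,y)=(0,0)$, with these Taylor series in $y$. They define a smooth field $u$. The function $w=1-|E|^a$ is smooth near $\Gamma$, and by \eqref{formal} its Taylor series is $\sum w_j$. Let $x_0$ be the point $(s,y)=(0,0)$ and let $\Omega=B_R(x_0)$ be a small ball. In a neighborhood of $\overline\Omega$ we have $w\asymp|y|^2$, and $\mathcal N$ vanishes to infinite order on $\Gamma$. Hence $f\coloneqq-w^{-1-1/a}\mathcal N$, extended by zero on $\Gamma$, belongs to $C^\infty(\overline\Omega)^N$.

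The stress $T=w^{-1/a}E$ satisfies $D(T)=E$ off $\Gamma$ and $|T|\asymp|y|^{-2/a}$. It is integrable since $2/a<m$. By \eqref{Nop}, $-\diver T=f$ off $\Gamma$. If $\nu$ is the unit normal to the tube $\{|y|=\rho\}$, then $|E\nu|\le C\rho$. The integral of $|T\nu|$ over the tube is thus $O(\rho^{m-2/a})$, which tends to zero. So $-\diver T=f$ holds in distributions in $\Omega$.

\subsection{Verification of the safety strain condition}
We have $\Gamma\cap\overline\Omega=\{|s|\le s_0,\ y=0\}$ for some $s_0>0$. The function $\zeta(x)=R^2-|x-x_0|^2$, restricted to $\Gamma$, has simple zeros at $\pm s_0$. Put
\[
p(s)=\frac{s(s_0^2-s^2)}{2s_0^2},\qquad q=-1-p',\qquad\psi(s,y)=\frac{\zeta(s,y)}{\zeta(s,0)}\big(p(s)\st(s)+q(s)\sn(s)\big).
\]
Both $p$ and $q$ vanish at $\pm s_0$. Hence $\psi\in C^\infty(\overline\Omega)^N$, and $\psi=0$ on $\partial\Omega$. On $\Gamma\cap\overline\Omega$ we have, in both cases,
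\[
E\cdot\cE\psi=\st\cdot\partial_s(p\st+q\sn)=p'+q=-1 .
\]
The term $q$ in this identity comes from the bending, that is, from $\sn'=\st$.

Let $u_0=u+\epsilon\psi$ with $\epsilon>0$. In a fixed neighborhood of $\Gamma\cap\overline\Omega$ we have $|\cE u_0|^2\le1-\epsilon+C\epsilon^2$. On the rest of $\overline\Omega$ we have $|\cE u_0|\le1-c+C\epsilon$. So $u_0$ satisfies \eqref{D2} for small $\epsilon$. Since $u=u_0$ on $\partial\Omega$, the pair $(u,T)$ is a weak solution of the Dirichlet problem, and it is the only one by Section~\ref{S3}. \qed

\appendix
\section{Tools}\label{App}
We collect an algebraic inequality, a pointwise Hardy inequality, estimates for a linear system with large ellipticity ratio, and an invertibility result for polynomials.

\begin{Lemma}\label{alg}
For $u\in W^{2,2}_{loc}$ we have $|\Delta u|\le C(d)|\nabla E|$ and $\Delta u\cdot\diver E\ge-\sigma_*^{-1}|\nabla E|^2$ almost everywhere.
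\end{Lemma}

\begin{proof}
In the gradient case $\Delta u=\diver E$. In the elastic case $\Delta u=2\diver E-\nabla\tr E$. Regard $X=\nabla E$ as an element of the Euclidean space of tensors with $X_{\alpha\beta l}=X_{\beta\alpha l}$. Then $(\diver E)_i=p_i\cdot X$ and $\partial_i\tr E=t_i\cdot X$, where
\[
(p_i)_{\alpha\beta l}=\tfrac12(\delta_{\alpha i}\delta_{\beta l}+\delta_{\beta i}\delta_{\alpha l}),\qquad(t_i)_{\alpha\beta l}=\delta_{\alpha\beta}\delta_{li}.
\]
We have $p_i\cdot p_j=\frac{d+1}2\delta_{ij}$, $p_i\cdot t_j=\delta_{ij}$ and $t_i\cdot t_j=d\,\delta_{ij}$. So the planes spanned by $p_i$ and $t_i$ are mutually orthogonal. Fix $i$, and put $p=p_i$ and $q=2p_i-t_i$. Then $p\cdot q=d$ and $|q|^2=3d-2$. On the corresponding plane, the least eigenvalue of the quadratic form $(p\cdot X)(q\cdot X)$ is $\frac12(p\cdot q-|p||q|)$. By \eqref{sigma} this equals $-\sigma_*^{-1}$. Summing over $i$ gives the claim.
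\end{proof}

For the full gradient, inequalities of the next kind are due to Haj{\l}asz \cite{Haj}.

\begin{Lemma}\label{Hardy}
Every $z\in W^{1,2}_0(\Omega)^N$, extended by zero, satisfies $|z|\le C(\Omega)\,\varrho\,\mathcal M(|\cE z|)$ almost everywhere in $\Omega$.
\end{Lemma}

\begin{proof}
By density we may take $z\in C_0^\infty(\Omega)^N$. Let $x\in\Omega$ and $\varrho=\varrho(x)$. As $\Omega$ is Lipschitz, $B_{2\varrho}(x)\setminus\Omega$ contains a ball $B'$ of radius $c(\Omega)\varrho$. In the elastic case, for $y\in B'$,
\[
|z(x)\cdot(y-x)|\le4\varrho^2\int_0^1|\eps(z)|(x+t(y-x))\,dt .
\]
Average over $y\in B'$. The left-hand side becomes at least $c\varrho|z(x)|$, and the right-hand side at most $C\varrho^2\mathcal M(|\eps(z)|)(x)$. In the gradient case one starts instead from $|z(x)|\le2\varrho\int_0^1|\nabla z|(x+t(y-x))\,dt$.
\end{proof}

\begin{Lemma}\label{lin}
Let $A$ be a symmetric linear map of $\R^{3\times3}_{sym}$ with $K^{-1}\le A\le1$. For data $(P,g)\in L^2$ consider
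\[
\eps(v)=AS+P,\qquad-\diver S=g .
\]
\begin{itemize}
\item[(i)] There is a solution in $B_1$ with $v\in W^{1,2}_0$ and $S\in L^2$. It satisfies $\int|S|^2\le K\int A^{-1}P\cdot P$ if $g=0$, and $\int|S|^2\le CK\int|g|^2$ if $P=0$.
\item[(ii)] Every solution $(v,S)\in W^{1,2}\times L^2$ in $B_r$ with $P=0$ and $g=0$ satisfies
\[
\sup_{B_{r/2}}\big(|S|^2+K^{-1}r^2|\nabla S|^2\big)\le CK^{3/2}\fint_{B_r}|S|^2 .
\]
\end{itemize}
Here $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
(i) Existence follows from the Lax--Milgram lemma. Testing with $v$ gives $\int AS\cdot S=\int g\cdot v-\int P\cdot S$. If $g=0$, the Cauchy--Schwarz inequality yields $\int AS\cdot S\le\int A^{-1}P\cdot P$. If $P=0$, Korn's inequality and $|AS|^2\le AS\cdot S$ yield $\int AS\cdot S\le C\int|g|^2$. It remains to use $|S|^2\le KAS\cdot S$.

(ii) Let $r=1$. The solution is smooth, as the system is elliptic with constant coefficients. We use \eqref{ibp} for $v$ with $F=\eta^2S$. Since $A\partial_jS\cdot\partial_jS$ dominates both $|\nabla\eps(v)|^2$ and $K^{-1}|\nabla S|^2$, we get $\int\eta^2|\nabla S|^2\le CK\int|\nabla\eta|^2|S|^2$. The derivatives of $S$ solve the same problem. Hence $\|\nabla^jS\|_{L^2(B_{3/4})}\le CK^{j/2}\|S\|_{L^2(B_1)}$ for $j\le3$. Now apply the embedding $W^{2,2}\subset L^\infty$ to $S$ and $\nabla S$ on balls of radius $K^{-1/2}/4$.
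\end{proof}

The last proof adapts Fischer's classical argument for the polynomial Dirichlet problem on an ellipsoid.

\begin{Lemma}\label{poly}
Let $q(y)=y\cdot By$ be a positive definite quadratic form on $\R^m$, with $B$ symmetric, and let $0<\beta<\min\{1,m/2\}$. For every $j\ge2$, the map $\cL V=q\diver\eps(V)-\beta\eps(V)\nabla q$ is a bijection of the space of homogeneous polynomial vector fields of degree $j$.
\end{Lemma}

\begin{proof}
Let $\mathcal P_j$ be the space of polynomial vector fields of degree at most $j$. It is preserved by $\tilde\cL V\coloneqq\cL V-\diver\eps(V)$. On the ellipsoid $\{q<1\}$,
\[
\tilde\cL V=-(1-q)^{1+\beta}\diver\big((1-q)^{-\beta}\eps(V)\big).
\]
On $\mathcal P_j/\mathcal P_1$ the map $\tilde\cL$ is block triangular, and its diagonal blocks are the maps $\cL$ in degrees $2,\dots,j$. It therefore suffices to show that $g\coloneqq\tilde\cL V\in\mathcal P_1$ implies $V\in\mathcal P_1$.

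For symmetric $S$ we have $\tilde\cL(Sy)=-2\beta SBy$, and $S\mapsto SB+BS$ is a bijection of the symmetric matrices. After subtracting a linear field from $V$ we may thus assume that $\eps(g)=0$. Then
\[
\diver\big((1-q)^{-\beta}\eps(V)g\big)=-(1-q)^{-1-\beta}|g|^2 .
\]
Let $\pi(\rho)=\int_{\{q<\rho^2\}}\diver(\eps(V)g)\,dy$. This is a polynomial divisible by $\rho^m$. By the divergence theorem, the integral of the left-hand side above over $\{q<\rho^2\}$ is $(1-\rho^2)^{-\beta}\pi(\rho)$. Differentiating in $\rho$ gives
\[
(1-\rho^2)\pi'+2\beta\rho\pi=-\frac{d}{d\rho}\int_{\{q<\rho^2\}}|g|^2\,dy=-\alpha_0\rho^{m-1}-\alpha_1\rho^{m+1},\qquad\alpha_0,\alpha_1\ge0 .
\]
Since $2\beta<m$, comparison of leading terms shows that $\pi=\pi_0\rho^m$. Then $m\pi_0=-\alpha_0$ and $(m-2\beta)\pi_0=\alpha_1$. So $\alpha_0=\alpha_1=0$, that is, $g=0$.

Now $\tilde\cL V=0$ gives $\eps(V)\nabla q=O(1-q)$. We test $\diver((1-q)^{-\beta}\eps(V))=0$ with $V$ on $\{q<\rho^2\}$. The boundary term is $O((1-\rho^2)^{1-\beta})$, which tends to zero as $\rho\to1$. Hence $\int_{\{q<1\}}(1-q)^{-\beta}|\eps(V)|^2\,dy=0$, and $V\in\mathcal P_1$.
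\end{proof}

\end{document}
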